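# Breaking the 1 − 1/e Barrier for Online Revenue in Autobidding Platforms

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the online revenue problem of Caragiannis, Ipsen and Skoulakis, in which budget-constrained buyers arrive over time and declare the dates of their campaigns. AdWords algorithms earn a $1-1/e\approx0.632$ fraction of the optimal revenue, which is best possible when end dates are hidden. We show that declared dates break this barrier. Our deterministic algorithm is $0.65$-competitive for any number of divisible goods, even when valuations change from round to round.

The ratio improves to $0.718$ when the buyers of each good agree on its value. It is exactly $4/5$ when campaigns with constant valuations last at most two rounds. The barrier also falls for indivisible goods and unit-demand buyers. Finally, we confirm the conjecture that online First-Price Pacing Equilibrium is $1/2$-competitive.

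## 1 Introduction

An advertiser who opens a campaign on an autobidding platform declares a budget, a value for each keyword, and an end date. The platform must divide each day's impressions without knowing which campaigns will open tomorrow.

Caragiannis, Ipsen and Skoulakis [4] model this as the online sale of divisible goods. They prove that recomputing a First-Price Pacing Equilibrium (FPPE) [7] in every round earns $1/4$ of the optimal revenue, and they conjecture that it earns $1/2$. They also show that no online algorithm earns more than about $0.854$, and leave this gap open.

**From Autobidding to AdWords.** If buyers may pay different unit prices, the problem is a special case of fractional AdWords. The algorithm of Mehta, Saberi, Vazirani and Vazirani [13] therefore earns $1-1/e$, which is optimal for AdWords. However, AdWords hides information that the platform has. A declared campaign says in advance which future impressions the advertiser will accept.

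**Example 1 (End dates matter).** There is one good, and $n$ buyers with unit values and budgets arrive in round 1. One buyer leaves after each round. If the order of departure is hidden, this is the triangular instance of [12], and no algorithm beats $1-1/e$ as $n$ grows. If the order is declared, serving the earliest deadline earns everything.

This information is hard to use in general, because a later arrival may outbid a buyer for the supply she was counting on. Committing supply to each buyer on arrival does not help either. That is online matching with the two sides exchanged, and it is again limited to $1-1/e$. We therefore ask:

> *Do declared campaign dates allow a platform with many goods to earn more than $1-1/e$ of the optimal revenue?*

### 1.1 Our Contributions and Results

Our main result is that they do. The algorithm runs two markets. On arrival, a buyer uses part of her budget to reserve future supply. She spends the rest through a pacing multiplier in the daily market.

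The new ingredient is the rule that links the two markets. Every future good offers a fixed inventory of virtual option contracts, and a buyer takes the cheapest ones. The rate at which she stops determines both her reservations and her initial multiplier. If contracts are cheap, her reservations guarantee her a large surplus. If they are expensive, every good she wants has already collected premiums, which support its dual variable even if its price later collapses.

**Take Away 1.** *With declared dates, a deterministic algorithm earns $0.65$ of the optimal revenue for any number of goods and arbitrary time-varying valuations.*

A different inventory gives $0.718$ when each good has a common value or a list price. For indivisible goods and unit-demand buyers, a randomized combination of reservations and bids also beats $1-1/e$, by a very small margin.

We determine the optimal ratio exactly in two cases.

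**Take Away 2.** *With fixed unit prices, the optimal competitive ratio is $1/2$, and online FPPE attains it. With variable unit prices and campaigns of at most two rounds in the model of [4], the optimal ratio is $4/5$ for any number of goods.*

We do not determine the optimal ratio for campaigns of arbitrary length. It lies between $0.65$ and $0.8$.

### 1.2 Related Work

The ratio $1-1/e$ is optimal for online matching [12], its vertex-weighted version [1], AdWords with small bids [13], and display ads with free disposal [10]. We use the primal-dual view of these results [3, 8]. Our pacing curves follow the threat-based design of one-way trading [9]. Our contracts resemble compensation for cancelled reservations [2], although here no money changes hands.

Feng and Niazadeh [11] obtain $1-(1-1/K)^K$ when the supply arrives in $K$ batches, by solving a convex program for each batch. Their advantage vanishes as the horizon grows, whereas ours does not depend on the horizon.

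The closest model is Riedel's online request server matching [14], in which an arriving request lists all the future slots it accepts. For deterministic integral algorithms, he proves a tight ratio of $2/3$ without weights and a guarantee of $1/2$ with weights.

With one good and budgets equal to values, our problem is fractional packet scheduling with deadlines. There, Chin and Fung [6] give a $(1-1/e)$-competitive algorithm and an upper bound of $4/5$. Chin et al. [5] attain $4/5$ for packets that live at most two rounds. Veselý et al. [15] settle the deterministic integral case. These algorithms use the ordering of deadlines on a single link, which has no counterpart when buyers choose among many goods.

## 2 Preliminaries and Paper Organization

An *item* $j$ is one unit of a divisible good, available in one specific round. Buyer $i$ arrives in round $s_i$ and reveals her budget $B_i>0$ and all her values $v_{ij}\ge0$. She has value zero for items of earlier rounds. We discard buyers whose values are all zero.

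An online algorithm allocates the items of round $t$ knowing only the buyers with $s_i\le t$. If buyer $i$ receives a fraction $x_{ij}$ of item $j$, she pays at most $v_{ij}x_{ij}$ for it. Her total payment is at most $B_i$. As in [4], RMVUP denotes the optimal offline revenue under these constraints. An algorithm is *$c$-competitive* if it always earns at least $c\cdot\mathrm{RMVUP}$.

The model of [4] is the *stationary* special case. The same goods are renewed in each round. Buyer $i$ has a constant value for each good during her campaign $[s_i,t_i]$, and value zero outside it.

### 2.1 A Dual Certificate

**Lemma 1.** *If $\alpha_i,\beta_j\ge0$ and $\alpha_iv_{ij}+\beta_j\ge c\,v_{ij}$ for all $i,j$, then $c\cdot\mathrm{RMVUP}\le\sum_iB_i\alpha_i+\sum_j\beta_j$.*

*Proof.* Take a feasible allocation $x_{ij}$ with payments $b_{ij}\le v_{ij}x_{ij}$. When $v_{ij}>0$,
$$c\,b_{ij}\le\alpha_ib_{ij}+\beta_jb_{ij}/v_{ij}\le\alpha_ib_{ij}+\beta_jx_{ij}.$$
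Sum over $i,j$ and use the budget and supply constraints. ∎

### 2.2 Clearing a Round

The following variant of FPPE allows general pacing curves and reservations. Demand is measured in value.

**Lemma 2.** *Fix a round. Suppose each buyer has a ceiling $\bar a_i\in[0,1]$, a continuous nonincreasing demand $d_i:[0,\bar a_i]\to\mathbb R_{\ge0}$, and reservations $y_{ij}\ge0$. Then there are prices $p_j\ge0$, multipliers $a_i\in[0,\bar a_i]$ and allocations $x_{ij},x'_{ij}\ge0$ such that:*

1. $\sum_i(x_{ij}+x'_{ij})\le1$, *with equality if* $p_j>0$.
2. $p_j\ge a_iv_{ij}$, *with equality if* $x_{ij}>0$.
3. $\sum_jv_{ij}x_{ij}\le d_i(a_i)$, *with equality if* $a_i<\bar a_i$.
4. $x'_{ij}\le y_{ij}$ *and* $(v_{ij}-p_j)x'_{ij}=(v_{ij}-p_j)^+y_{ij}$.

*Proof.* Extend $d_i$ by the value $d_i(0)$ to negative arguments. Minimize the convex function
$$\sum_jp_j+\sum_{i,j}y_{ij}(v_{ij}-p_j)^++\sum_i\int_{a_i}^{\bar a_i}d_i(z)\,dz$$
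subject to $p_j\ge0$, $a_i\le\bar a_i$ and $p_j\ge a_iv_{ij}$. Raising a negative $a_i$ to zero keeps feasibility and does not increase the objective. Hence a minimizer with $a\ge0$ exists.

The constraints are linear, so the KKT conditions hold. Let $x_{ij}$ be the multiplier of $p_j\ge a_iv_{ij}$, and let $-x'_{ij}$ be the subgradient of $y_{ij}(v_{ij}-p_j)^+$ in these conditions. Stationarity in $p_j$ gives (1), complementary slackness gives (2), stationarity in $a_i$ gives (3), and the subgradient gives (4). ∎

Our algorithms charge $v_{ij}$ per unit, so the prices $p_j$ are internal. By (1), (2) and (4), the revenue of a round is
$$\sum_jp_j+\sum_i\Big[(1-a_i)\sum_jv_{ij}x_{ij}+\sum_j(v_{ij}-p_j)^+y_{ij}\Big].\tag{1}$$
We call the bracket the *surplus* of buyer $i$ in that round.

### 2.3 Results and Paper Organization

Section 3 settles fixed unit prices. Section 4 proves the main theorem. Sections 5, 6 and 7 treat common values, short campaigns and indivisible goods. A numerical estimate and the upper bound of $4/5$ are in the appendices.

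## 3 The Competitive Ratio of First-Price Pacing Equilibrium

Online FPPE computes an FPPE in each round from the remaining budgets and charges its prices. We need three properties of an FPPE. Each price is $p_j=\max_ia_iv_{ij}$. Items with a positive price are sold out. A buyer who does not exhaust her budget has $a_i=1$.

**Theorem 1.** *Online FPPE is $1/2$-competitive. No algorithm with fixed unit prices does better.*

*Proof.* Set $\beta_j=p_j$. Set $\alpha_i=1$ if buyer $i$ eventually exhausts her budget, and $\alpha_i=0$ otherwise. A buyer with $\alpha_i=0$ has multiplier 1 throughout her campaign, so $p_j\ge v_{ij}$ for all $j$. Thus Lemma 1 applies with $c=1$. The sums $\sum_j\beta_j$ and $\sum_iB_i\alpha_i$ are each at most the revenue.

The upper bound is the one-item instance of [4]. One buyer has value $n^2$ and budget $n$, and $n-1$ buyers have value $n$ and budget 1. Then $\mathrm{RMVUP}=2n-1$, while any single price earns at most $n$. ∎

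Variable unit prices are therefore necessary for our main result.

## 4 Pacing with Reservations

**Theorem 2.** *There is a deterministic $0.65$-competitive algorithm for any number of goods and arbitrary time-varying valuations.*

We first describe the algorithm for a general inventory of contracts and reduce its analysis to two conditions. We then construct an inventory that satisfies them.

### 4.1 The Algorithm

**Definition 1 (contract).** A *contract* on item $j$ is a pair $(\pi,k)$ with $0<\pi<k$. In the analysis, its holder pays the *premium* $\pi$ to the item and receives $\min(p_j,k)$ from it. For a buyer with value $v=v_{ij}>0$, the contract has *size* $\min(k,v)$ and *rate* $\pi/\min(k,v)$. Taking it reserves $\min(k,v)/v$ units of item $j$ for her.

Contracts are divisible, and the *inventory* of item $j$ is a measure $\nu_j$ on contracts. The other parameters are a target ratio $c$, a function $h(\theta)$, and bounded functions $g_\theta\ge0$ on $[0,\theta]$. Define
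$$q(\theta)=\frac{c-h(\theta)}{1-\theta}.$$

**Algorithm 1 (Pacing with Reservations).**

*When buyer $i$ arrives* (simultaneous arrivals are handled in any order):

1. Let $\sigma_i(\theta)$ be the total size of the unsold contracts of rate at most $\theta$ on items with $v_{ij}>0$. Find $\theta_i<1$ with $\sigma_i(\theta_i)=B_i\,q(\theta_i)$.
2. Give her all these contracts. Let $y_{ij}$ be the total amount of item $j$ that they reserve.
3. Set $\bar a_i=\theta_i$, and for $a\in[0,\theta_i]$ set
$$D_i(a)=B_i\int_a^{\theta_i}\frac{g_{\theta_i}(z)}{1-z}\,dz.$$

*In each round:*

4. Apply Lemma 2 with demands $d_i(a)=D_i(a)-D_i(\bar a_i)$ and the reservations on this round's items.
5. Allocate $x_{ij}+x'_{ij}$, charge $v_{ij}$ per unit, and set $\bar a_i\leftarrow a_i$.

Let $S_j$ be the set of all contracts sold on item $j$. The *account* of the item is
$$\beta_j=p_j+\int_{S_j}\big(\pi-\min(p_j,k)\big)\,d\nu_j.$$

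**Lemma 3.** *Suppose that Step 1 always succeeds and that $\beta_j\ge0$ for every item. Suppose also that every buyer $i$, with $\theta=\theta_i$, satisfies*
$$\frac{\beta_j}{v_{ij}}\ge h(\theta)-\int_{\min(p_j/v_{ij},\,\theta)}^{\theta}g_\theta(z)\,dz\qquad\text{whenever }v_{ij}>0,\tag{P}$$
$$q(\theta)+\int_0^\theta\frac{g_\theta(z)}{1-z}\,dz\le1.\tag{B}$$
*Then Algorithm 1 respects all budgets and is $c$-competitive.*

*Proof.* Fix buyer $i$ and write $\theta=\theta_i$ and $g=g_\theta$. She pays at most $\sum_jv_{ij}y_{ij}=B_iq(\theta)$ for reserved supply, and at most $D_i(0)$ for the rest. By (B), the total is at most $B_i$.

Define $B_i\alpha_i$ as her total surplus plus the net payoff of her contracts. Contract payments cancel between buyers and items. So by Equation (1), the revenue equals $\sum_iB_i\alpha_i+\sum_j\beta_j$. We bound the two sources of $\alpha_i$ separately.

*Contracts.* Consider one of her contracts, of size $\ell=\min(k,v)$, on an item with value $v$ and price $p$. Since $\ell\le v$ and $\ell\le k$, we have $(\ell/v)\min(p,v)\le\min(p,k)$. The contract and its reservation therefore contribute
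$$\frac{\ell}{v}(v-p)^++\min(p,k)-\pi\;\ge\;\ell-\pi\;\ge\;\ell(1-\theta).$$
Her contracts have total size $B_iq(\theta)$. Together they contribute at least $B_i(c-h(\theta))$, which is nonnegative because sizes are.

*Pacing.* Since $d_i(\bar a_i)=0$, property (3) of Lemma 2 always holds with equality. A round that lowers her multiplier from $\bar a$ to $a$ thus contributes
$$(1-a)\big(D_i(a)-D_i(\bar a)\big)\ge B_i\int_a^{\bar a}g(z)\,dz.$$

Let $a^*$ be her final multiplier. Adding the two bounds gives
$$\alpha_i\ge c-h(\theta)+\int_{a^*}^{\theta}g(z)\,dz\ge0.$$
Her multiplier never increases, so $p_j/v_{ij}\ge a^*$ for every item with $v_{ij}>0$. Then (P) gives $\alpha_i+\beta_j/v_{ij}\ge c$, and Lemma 1 completes the proof. ∎

### 4.2 Constructing the Inventory

An item cannot know the scale of the values that will arrive, so we use a scale-free inventory. Fix
$$c=0.65,\qquad\kappa=\tfrac56,\qquad\theta_0=\tfrac{75}{166},\qquad\theta_1=\tfrac{375}{556},$$
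and define the continuous nondecreasing function
$$\Lambda(r)=\begin{cases}0&r\le\theta_0,\\[2pt]0.83-\dfrac{3}{8r}&\theta_0\le r\le\theta_1,\\[6pt]0.274&r\ge\theta_1.\end{cases}$$
Every item offers the contracts $(\pi,\pi/r)$, for $\pi>0$ and $r\in[\theta_0,\theta_1]$, with measure $\frac{d\pi}{\pi}\,d\Lambda(r)$. We set
$$h(\theta)=\kappa\theta,\qquad g_\theta(z)=\big(\kappa-\Lambda(\theta)\ln(\theta/z)\big)^+.$$

For a buyer with value $v$, the contract $(\pi,\pi/r)$ has rate $\max(r,\pi/v)$. The contracts of rate at most $\theta$ form the rectangle $\{r\le\theta,\ \pi\le\theta v\}$, whose total size is finite and continuous in $\theta$.

Hence $\sigma_i$ is continuous and $\sigma_i(\theta_0)=0$. Since $q(\theta_0)>0$ and $q(0.78)=0$, Step 1 has a solution $\theta_i\in[\theta_0,0.78]$, which we choose.

**Lemma 4.** *With this inventory, all accounts are nonnegative and (P) holds.*

*Proof.* Write $p=p_j$. The payoff of a contract to the item is a gain minus a loss:
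$$\pi-\min(p,\pi/r)=(\pi-p)^+-\big(\min(p,\pi/r)-\pi\big)^+.$$
For fixed $r$, the total loss over all premiums, sold or not, is
$$\int_0^{rp}\Big(\frac1r-1\Big)d\pi+\int_{rp}^{p}\frac{p-\pi}{\pi}\,d\pi=p\ln\frac1r.$$
Integrating over $r$ gives $p$ times
$$\int_{\theta_0}^{\theta_1}\frac{3}{8r^2}\ln\frac1r\,dr=0.556(1+\ln\theta_1)-0.83(1+\ln\theta_0)<0.1665<1-\kappa.$$
So whichever contracts are sold,
$$\beta_j\ge\kappa p+\int_{S_j}(\pi-p)^+\,d\nu_j\ge0.$$

Now take a buyer with $v=v_{ij}>0$ and $\theta=\theta_i$. After her arrival, the whole rectangle $\{r\le\theta,\ \pi\le\theta v\}$ has been sold, to her or to earlier buyers. Therefore $\beta_j\ge vF(p/v)$, where
$$F(x)=\kappa x+\Lambda(\theta)\int_0^\theta\frac{(z-x)^+}{z}\,dz.$$
For $x\ge\theta$ we have $F(x)\ge F(\theta)=h(\theta)$. For $0<x<\theta$ we have $F'(x)=\kappa-\Lambda(\theta)\ln(\theta/x)\le g_\theta(x)$. Integrating this inequality from $x$ to $\theta$ gives (P). ∎

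**Lemma 5.** *Condition (B) holds for every $\theta\in[\theta_0,0.78]$.*

Lemma 5 is an inequality in one variable, proved in Appendix A. Lemmas 3, 4 and 5 together prove Theorem 2.

**Remark 1.** The contracts sold on an item form a union of rectangles, one for each buyer. The algorithm solves one scalar equation per buyer and one convex program per round.

## 5 Revenue Guarantees for Common Values

Suppose that $v_{ij}\in\{0,v_j\}$ for all $i,j$. Algorithm 1 then charges fixed unit prices.

This case covers any platform with list prices $v_j$. Replace each value by $v_j$ if the buyer accepts that price, and by zero otherwise. The benchmark becomes the best offline revenue at those prices.

Let $E_1(L)=\int_L^\infty e^{-s}\,ds/s$. The function
$$e^LE_1(L)=\int_0^\infty\frac{e^{-s}}{L+s}\,ds$$
decreases from $\infty$ to $0$. Let $L_0\approx0.4348$ be the point where it equals 1.

**Theorem 3.** *For common values, there is a deterministic algorithm with competitive ratio $c_0=1-L_0e^{-L_0}>0.718$.*

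*Proof.* For $\theta\in[0,1)$, write $L=\ln\frac1{1-\theta}$ and $\gamma(\theta)=\min\{1,e^LE_1(L)\}$. Item $j$ offers the contracts $(rv_j,v_j)$, where $r$ has the continuous distribution function $Y=1-\gamma$. Such a contract has rate $r$. Set
$$c=c_0,\qquad h(\theta)=\int_0^\theta\gamma(r)\,dr,\qquad g_\theta\equiv\gamma(\theta).$$

For $L\ge L_0$, substituting $r=1-e^{-s}$ gives
$$h(\theta)=1-e^{-L_0}+\int_{L_0}^LE_1(s)\,ds=c_0-e^{-L}+LE_1(L).$$
Hence $q(\theta)=1-L\gamma(\theta)$, and (B) holds with equality.

The function $q$ is positive and tends to zero as $\theta\to1$. The function $\sigma_i$ is continuous and vanishes at $L=L_0$. It is positive near $\theta=1$, since all earlier buyers stopped at rates below 1. So Step 1 has a solution with $L\ge L_0$.

Let $x=\min(p_j/v_j,1)$. Then $\beta_j/v_j\ge x+\int_{S_j}(r-x)\,dY(r)$. For any set of sold contracts, this is at least
$$x-\int(x-r)^+\,dY(r)=h(x)\ge0.$$
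As $h$ is increasing, (P) follows when $x\ge\theta$. When $x<\theta$, all contracts with $r\le\theta$ are sold, and any others contribute nonnegatively. Thus
$$\frac{\beta_j}{v_j}\ge x+\int_0^\theta(r-x)\,dY(r)=h(\theta)-\gamma(\theta)(\theta-x),$$
which is (P). Lemma 3 now applies. ∎

## 6 The Optimal Ratio for Short Campaigns

**Theorem 4.** *In the stationary model with campaigns of at most two rounds, the optimal competitive ratio is $4/5$ for any number of goods.*

The upper bound is due to Chin and Fung [6]. It holds already for one good, and it applies to longer campaigns as well. We recall its proof in Appendix B.

*Proof of the guarantee.* Clear each round by Lemma 2, with ceilings 1 and no reservations. A buyer in the first of two rounds has demand $B_i\min\{1,1/(5a)\}$. A buyer in her last round has constant demand equal to her remaining budget.

Let $B_i\alpha_i$ be her total surplus. Let $p_j^t$ be the price of good $j$ in round $t$, taken to be zero after the last round. Define
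$$\beta_j^t=\tfrac45p_j^t+\tfrac15p_j^{t+1}.$$
By Equation (1), the dual objective is at most the revenue.

A one-round buyer with multiplier $b$ has $\alpha_i=1-b$, so $\alpha_i+\frac45b\ge\frac45$, as required.

Now take a two-round buyer with multipliers $a$ and $b$, who spends $xB_i$ in her first round. Then
$$\alpha_i=x(1-a)+(1-x)(1-b).$$
Her values are the same in both rounds. By Lemmas 1 and 2, it suffices to show
$$\alpha_i+\tfrac45a+\tfrac15b\ge\tfrac45\qquad\text{and}\qquad\alpha_i+\tfrac45b\ge\tfrac45.$$

- If $a\le1/5$, then $x=1$ and $\alpha_i\ge4/5$, so both hold.
- If $a=1$, the first is immediate. The second follows from $x\le1/5$.
- Otherwise $x=1/(5a)$ and $\alpha_i=\frac45-(1-\frac1{5a})b$. The second follows from $a\le1$. The first reads $(4-1/a)b\le4a$, which holds because $(2a-1)^2\ge0$ and $b\le1$. ∎

## 7 Indivisible Goods

Suppose that items are indivisible. Buyer $i$ reveals a set of acceptable items and pays $w_i$ if she receives one of them. Let OPT be the maximum weight of a matching. The instance is fixed in advance. Without knowledge of future items, the optimal ratio is $1-1/e$ [1].

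**Theorem 5.** *There is a randomized algorithm with expected revenue at least $(1-1/e+2\cdot10^{-5})\,\mathrm{OPT}$.*

We combine a small free-disposal market [10] with perturbed greedy bidding [1]. Fix
$$\varepsilon=0.003,\qquad\eta=0.004,\qquad\rho=1-\eta,\qquad\Gamma=\varepsilon(1-e^{-\eta/\varepsilon}),\qquad\bar z=1-e^{-(1-\varepsilon)/\rho}.$$

**The plan.** Each item holds mass $\eta$, initially of weight zero. Let $Y_j(u)$ be its mass of weight above $u$, and set
$$\beta_j=\int_0^\infty\psi(Y_j(u))\,du,\qquad\psi(y)=\varepsilon e^{-\eta/\varepsilon}(e^{y/\varepsilon}-1).$$
An arriving buyer continuously pours up to $\varepsilon$ mass of weight $w_i$ into the acceptable items of smallest $\beta_j$. She does so while that value is below $\Gamma w_i$, and she evicts the lightest mass. Let $y_{ij}$ be her mass that remains in item $j$ when its round comes.

**Lemma 6.** $\sum_{i,j}w_iy_{ij}\ge\Gamma\cdot\mathrm{OPT}$.

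*Proof.* We have $\psi(\eta)=\Gamma$ and $\psi'=1-(\Gamma-\psi)/\varepsilon$. Let $u_0$ be the lightest weight in item $j$. Per unit poured, the weight of the plan grows faster than $\beta_j$ by
$$\frac1\varepsilon\int_{u_0}^{w_i}\big(\Gamma-\psi(Y_j(u))\big)\,du\ge\frac{\Gamma w_i-\beta_j}{\varepsilon}.$$
Credit this excess to buyer $i$. The $\beta_j$ never decrease. Whether she pours all her mass or stops early, her credit plus the final $\beta_j$ is therefore at least $\Gamma w_i$ for every acceptable $j$. Sum over an optimal matching. ∎

**The allocation.** Buyers make independent random choices on arrival.

- With probability $\varepsilon$, buyer $i$ picks a uniform point of her mass $\varepsilon$. She *claims* item $j$ if that point remains in $j$ when its round comes. This has probability $y_{ij}$.
- Otherwise she bids $zw_i$ on all her acceptable items. The unconditional density of $z$ is $\rho/(1-z)$ on $[0,\bar z]$, which has total mass $1-\varepsilon$.

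A claimed item is *closed* and goes to its heaviest claimant. An independent coin may also close an item, so that each item is open with probability exactly $\rho$. This is possible because $\prod_i(1-y_{ij})\ge\rho$. Items are processed one at a time, and an open item goes to its highest unserved bidder.

*Proof of Theorem 5.* A claimant has no rival with probability at least $\rho$. By Lemma 6, claims earn at least $\rho\Gamma\cdot\mathrm{OPT}$ in expectation.

Split the revenue from a winning bid $zw_i$ into the price $zw_i$ and the utility $(1-z)w_i$. We use the standard monotonicity property, which follows by induction over the items. *Adding bidders or closing items can only enlarge the set of unserved bidders at each step.*

Fix an acceptable pair $(i,j)$ and scale weights so that $w_i=1$. Let $\omega$ consist of all coins and the choices of all other buyers. Let $R$ be the event that nothing in $\omega$ closes $j$, so that $\Pr[R]=\rho/(1-y_{ij})$.

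Obtain $\omega'$ by resampling each coordinate that closes $j$, conditioned on its not closing $j$. Then $\omega'$ is independent of $R$, and $\omega'=\omega$ on $R$. Apart from reopening $j$, the resampling only adds bidders or closes items.

Condition on $\omega'$. Let $p$ be the highest unserved bid on $j$ in the run under $\omega'$ without buyer $i$, or zero if there is none. With probability $\rho$, the event $R$ occurs and $i$ does not claim $j$. In that case the price of $j$ is at least $p$, by monotonicity.

Suppose further that $i$ bids $z>p$. There are two cases.

- She is served before $j$ under $\omega'$. Then she is also served before $j$ under $\omega$, which adds utility $1-z$.
- She is not. Then she wins $j$ whenever $R$ occurs. This raises the sum of her utility and the price of $j$ from $p$ to 1.

So the expected utility of $i$ plus the expected price of $j$ is at least $\rho\bar z$ if $p\ge\bar z$. If $p<\bar z$, it is at least
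$$\rho p+\int_p^{\bar z}\frac{\rho}{1-z}\min\{1-z,\ \rho(1-p)\}\,dz\ \ge\ \rho\bar z-\eta^2.$$
For the last step, the integrand equals $\rho$ once $z\ge p+\eta$, and it is at least $\rho-\eta$ before that.

Summing over an optimal matching and adding the claims gives the ratio
$$\rho\Gamma+\rho\bar z-\eta^2=0.632144\ldots>1-1/e+2\cdot10^{-5}.\qquad∎$$

## 8 Conclusion

Declared campaign dates let a platform earn more than $1-1/e$ of the optimal revenue, for any number of goods and any horizon. The main tool is an inventory of virtual contracts that ties a buyer's reservations to her pacing multiplier.

The exact ratio for long campaigns remains open between $0.65$ and $4/5$, in both the stationary and the time-varying model. Our algorithm never moves a reservation, and its inventory does not adapt to earlier sales. Relaxing either restriction may improve the ratio. It would also be valuable to obtain a substantial margin over $1-1/e$ for indivisible goods.

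## A Omitted Proof of Section 4

*Proof of Lemma 5.* Write $\Lambda=\Lambda(\theta)$ and $\xi=e^{-\kappa/\Lambda}$, with $\xi=0$ if $\Lambda=0$. Then
$$g_\theta(z)=\kappa-\Lambda\ln(\theta/z)+\Lambda\big(\ln(\xi\theta/z)\big)^+,$$
where the last term is zero if $\Lambda=0$. Expanding $1/(1-z)$ as a power series gives
$$\int_0^x\frac{\ln(x/z)}{1-z}\,dz=\sum_{n\ge1}\frac{x^n}{n^2}=\mathrm{Li}_2(x).$$
Since $q(\theta)=\kappa-(\kappa-c)/(1-\theta)$, condition (B) is equivalent to
$$\Lambda\big(\mathrm{Li}_2(\theta)-\mathrm{Li}_2(\xi\theta)\big)\ \ge\ N(\theta):=\frac56\ln\frac1{1-\theta}-\frac16-\frac{11}{60(1-\theta)}.\tag{2}$$

With $t=1/(1-\theta)$, we have
$$N'(\theta)=\tfrac56t-\tfrac{11}{60}t^2\le\tfrac{125}{132}<0.947.$$
The function $N$ is concave for $\theta\ge0.56$. Also, $\kappa/\Lambda>3.04$ and $\xi<0.048$ throughout.

**Case 1: $\theta\in[\theta_0,\theta_1]$.** Put $\delta=\theta-\theta_0$, so that $\Lambda=0.83\,\delta/\theta$. We have
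$$N(\theta_0)=\tfrac56\ln\tfrac{166}{91}-\tfrac16-\tfrac{11}{60}\cdot\tfrac{166}{91}=-0.00015\ldots<0,$$
and hence $N(\theta)\le0.947\,\delta$.

The function $\mathrm{Li}_2(\theta)/\theta$ is convex. At $0.45<\theta_0$, the first five terms of its series show that its value exceeds $1.142$ and its derivative exceeds $0.38$. Therefore
$$\mathrm{Li}_2(\theta)/\theta\ge1.142+0.38\,\delta.$$

For $s\ge3$ we have $se^{-s}\le3e^{-3}<0.15$. Thus $\xi\le0.15\,\Lambda/\k\approx$, or precisely $\xi\le0.15\,\Lambda/\kappa\le\delta/3$. It follows that
$$\frac{\mathrm{Li}_2(\xi\theta)}{\theta}\le\frac{\xi}{1-\xi\theta}\le1.05\,\xi\le0.35\,\delta.$$
The left side of (2) is thus at least $0.83\cdot1.142\,\delta\ge0.947\,\delta$.

**Case 2: $\theta\in[\theta_1,0.78]$.** It suffices to show that
$$H(\theta)=0.274\big(\mathrm{Li}_2(\theta)-\mathrm{Li}_2(0.048\,\theta)\big)-N(\theta)$$
is nonnegative. The first term is a power series with positive coefficients, and $N$ is concave on this interval. So $H$ is convex there.

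At $\theta=0.74$,
$$\mathrm{Li}_2(0.74)>0.96,\qquad\mathrm{Li}_2(0.03552)<0.036,\qquad N(0.74)<0.2508.$$
Fifteen terms of the series suffice for the first bound. These give $H(0.74)>0.002$. Moreover,
$$H'(0.74)=\frac{0.274}{0.74}\ln\frac{0.96448}{0.26}-N'(0.74)=0.4853\ldots-0.4930\ldots,$$
so $|H'(0.74)|<0.01$. The whole interval lies within $0.07$ of $0.74$. By convexity, $H\ge0.002-0.0007>0$ on it. ∎

## B Omitted Proof of Section 6

We recall the upper bound of [6]. There is one good, and each buyer's budget equals her value. Draw $K\in\{1,\dots,n\}$ with $\Pr[K\ge t]=2^{1-t}$. In each round $t\le K$, two buyers arrive:

- a short buyer with value $2^{t-1}$ and campaign $[t,t]$;
- a long buyer with value $2^t$ and campaign $[t,t+1]$.

Offline, one can serve all long buyers and the last short buyer, earning $\frac52\cdot2^K-2$. Since $\mathbb E[2^K]=n+1$, the expectation is $(5n+1)/2$.

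Consider any online algorithm, and assume without loss of generality that it gives each buyer at most one unit. Assign round $t$ the price $2^{t-1}$ if $t\le K$, and zero otherwise. The revenue is at most the sum of these prices plus the buyers' surplus at these prices. The prices sum to $n$ in expectation, and short buyers have no surplus.

A long buyer arriving in round $t<n$ gains $2^{t-1}$ per unit if served at once. She gains the same in expectation if served in the next round. Her unconditional expected surplus is therefore at most 1. For $t=n$ it is at most 2.

The algorithm thus earns at most $2n+1$ in expectation, and $\frac{2n+1}{(5n+1)/2}\to\frac45$. ∎
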